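# A short proof of modified scattering for NLS with a long-range potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawamoto and Mizutani solved the final state problem for the critical nonlinear Schrödinger equation with a long-range potential in dimensions $n\le3$. We give a short, self-contained proof of their theorem, with the same asymptotic profile and slightly weaker hypotheses. The phase is a classical action. The approximate solution is the profile with its amplitude mollified by a compactly supported kernel. The correction is found by one contraction in a weighted $L^1_tL^2_x$ space. The argument is the same in all three dimensions.

## 1. Introduction

### 1.1. The theorem

Let $n\in\{1,2,3\}$, $p=1+2/n$ and $\nu\in\mathbb R$. We consider
$$
i\partial_tu=Hu+F(u),\qquad H=-\tfrac12\Delta+V,\qquad F(u)=\nu|u|^{2/n}u \tag{1}
$$
on $\mathbb R\times\mathbb R^n$. Write $\|\cdot\|_r$ for the norm of $L^r(\mathbb R^n)$. A pair $(q,r)\in[2,\infty]^2$ is *admissible* if $2/q+n/r=n/2$ and $(n,q,r)\ne(2,2,\infty)$. In particular $(\infty,2)$ and $(2p,2p)$ are admissible. We assume the following.

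**(V)** $V=V^{\rm S}+V^{\rm L}+V^{\rm sing}$ with real summands, $V^{\rm L}\in C^2$, and
$$
|V^{\rm S}(x)|\lesssim\langle x\rangle^{-\rho_{\rm S}},\qquad |\partial^\alpha V^{\rm L}(x)|\lesssim\langle x\rangle^{-\rho_{\rm L}-|\alpha|}\quad(|\alpha|\le2),
$$
where $\rho_{\rm S}>1+n/4$ and $\rho_{\rm L}>n/4$. The part $V^{\rm sing}$ is compactly supported and form compact relative to $-\Delta$. The self-adjoint operator $H$ is the form sum.

**(S)** $\|e^{-itH}f\|_{L^q(\mathbb R;L^r)}\lesssim\|f\|_2$ for every admissible pair.

**(D)** The Fourier transform $a=\widehat{u_+}$ of the scattering datum lies in $H^\gamma$, where $\gamma>n/2$ and $1\le\gamma\le\min\{2,p\}$. Moreover $\operatorname{supp}a\subset\{|\xi|\ge c_0\}$ for some $c_0>0$.

Fix $\chi\in C_c^\infty(\mathbb R^n;[0,1])$ with $\chi=1$ for $|x|\le c_0/4$ and $\chi=0$ for $|x|\ge c_0/3$. For $T_1\ge1$ put
$$
U(t,x)=V^{\rm L}(x)\Big\{1-\chi\Big(\frac{2x}{t+T_1}\Big)\Big\}.
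$$
For every sufficiently large $T_1$, Section 2 constructs a solution $\Psi$ of
$$
\partial_t\Psi+\tfrac12|\nabla\Psi|^2+U=0 \tag{2}
$$
and shows that it is the phase used in [KM1]. Define
$$
(\mathcal M(t)f)(x)=(it)^{-n/2}e^{i\Psi(t,x)}f(x/t),\qquad W(t)=a\,e^{-i\nu|a|^{2/n}\log t},\qquad u_{\rm p}=\mathcal MW .
$$

For $u\in C(I;L^2)$ and $g\in L^1_{\rm loc}(I;L^2)$, the equation $(i\partial_t-H)u=g$ means
$$
e^{itH}u(t)-e^{isH}u(s)=-i\int_s^te^{i\tau H}g(\tau)\,d\tau\qquad(s,t\in I). \tag{3}
$$
A *solution* of (1) is a function $u\in C(I;L^2)\cap L^{2p}_{\rm loc}(I;L^{2p})$ satisfying (3) with $g=F(u)$. Note that then $F(u)\in L^2_{\rm loc}(I;L^2)$.

**Theorem.** *Assume* (V), (S), (D), *and*
$$
\frac n4<b<\min\Big\{\frac\gamma2,\ \rho_{\rm L},\ \rho_{\rm S}-1,\ 1\Big\},\qquad \mu:=p\,|\nu|\,\|a\|_\infty^{2/n}<b .
$$
*Then* (1) *has a unique solution $u\in C(\mathbb R;L^2)$ such that, for every admissible pair,*
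$$
\|u(t)-u_{\rm p}(t)\|_2+\|u-u_{\rm p}\|_{L^q([t,\infty);L^r)}\lesssim t^{-b}\qquad(t\to+\infty). \tag{4}
$$

This contains the main theorem of [KM1], and hence the existence of the modified wave operator $u_+\mapsto u(0)$. That paper also assumes $V^{\rm L}\in C^3$ and the inhomogeneous Strichartz estimates, and it does not specify the smallness constant.

The Cauchy theory in [KM1] uses the auxiliary space $L^{4+4/n}_{\rm loc}L^{2+2/n}$ in place of $L^{2p}_{\rm loc}L^{2p}$. Under the hypotheses made there, the two classes of solutions coincide. Ours is contained in theirs by interpolation with $L^\infty_{\rm loc}L^2$, and theirs in ours by the assumed inhomogeneous estimate.

### 1.2. Previous results

For $V=0$, modified wave operators for small data are due to Ozawa [O] and Ginibre–Ozawa [GO]. Hayashi–Naumkin [HN] lowered the regularity required of the data. Shen–Wu [SW] recently removed the smallness condition, still for $V=0$. For the linear equation, position-space phases solving (2) go back to Yafaev [Y] and Dereziński–Gérard [DG].

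The theorem with both a long-range potential and the critical nonlinearity is due to Kawamoto–Mizutani [KM1], and I know of no other proof. Their later paper [KM2] treats $n=1$ without Strichartz estimates. It requires $\rho_{\rm L}>1/2$, $\rho_{\rm S}>3/2$ and more regular data, and it reuses the phase construction and the operator decomposition of [KM1].

### 1.3. What is new

The contribution is the proof, which simplifies each main step of [KM1].

1. **The phase.** In [KM1], a boundary value problem between $t=0$ and $t=\infty$ is solved by a weighted contraction, followed by two global inversions and a Legendre transform. We solve an initial value problem and take the action. Both estimates on $\Psi$ follow from the identity $(t\dot X-X)^{\displaystyle\cdot}=t\ddot X$.

2. **The approximate solution.** In [KM1], the Dollard factorization of the free group in effect convolves $W$ with a Fresnel kernel, which destroys its support. This leads to a three-term splitting, commutators with a cutoff, and a nonstandard integral equation that must be shown to imply (1). We convolve $W$ with a compactly supported probability density. This keeps the support away from the origin and preserves the $L^\infty$ bound, so none of those steps is needed.

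3. **Composition estimates.** One application of Hölder's inequality replaces the $H^\gamma$ estimates that [KM1] proves case by case in Besov spaces.

4. **The fixed point.** The contraction in [KM1] uses dimension-dependent exponents, including the endpoint inhomogeneous estimate, and refers to earlier papers for details. We solve for the source term in $L^1(t^b\,dt;L^2)$, using only (S).

Time-dependent regularization is an established idea for $V=0$. See [MMU], and especially [SW], where the datum $a$ is smoothed by the heat flow, a weighted $H^2$ composition estimate is applied, and the norm $L^{2p}_{t,x}$ is also used. Because we smooth $W$ rather than $a$, the nonlinear phase is never differentiated twice. The method of characteristics and the $L^2$ Cauchy theory of Tsutsumi [T] are classical, and we prove what we need of them.

Beyond basic analysis and ODE theory, we use only the Sobolev embeddings and the Gagliardo–Nirenberg inequality
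$$
\|f\|_r\lesssim\|f\|_2^{1-2/q}\|\nabla f\|_2^{2/q}\qquad(f\in H^1,\ (q,r)\text{ admissible}). \tag{5}
$$
Throughout, we fix $\beta$ with $b<\beta<\min\{\rho_{\rm L},1\}$. Implicit constants are independent of $t$ and of the starting time $T$ in Section 4.

## 2. The phase

On the support of $U(t,\cdot)$ we have $|x|\ge c_0(t+T_1)/8$. Hence
$$
|\nabla^jU(t,x)|\le C(t+T_1)^{-\rho_{\rm L}-j}\qquad(t\ge0,\ j=1,2),
$$
with $C$ independent of $T_1$. Matrices carry the operator norm. Fix any $T_1$ so large that
$$
\int_0^\infty s\,\|\nabla^2U(s)\|_\infty\,ds\le\tfrac13 . \tag{6}
$$
Let $X(t,\eta)$ solve
$$
\ddot X=-\nabla U(t,X),\qquad X(0)=0,\qquad \dot X(0)=\eta .
$$
The force is $C^1$ and globally Lipschitz in $x$. So $X$ and $\dot X$ are defined and $C^1$ on $[0,\infty)\times\mathbb R^n$.

**Lemma 1.** *The formula*
$$
\Psi(t,X(t,\eta))=\int_0^t\Big(\tfrac12|\dot X(s,\eta)|^2-U(s,X(s,\eta))\Big)ds \tag{7}
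$$
*defines a real solution $\Psi\in C^2((0,\infty)\times\mathbb R^n)$ of* (2). *Uniformly in $x$,*
$$
|\nabla\Psi-x/t|\lesssim t^{-\beta},\qquad|\Delta\Psi-n/t|\lesssim t^{-1-\beta}. \tag{8}
$$

*Proof.* The matrix $J=\partial_\eta X$ satisfies
$$
\frac{J(t)}t=I-\int_0^t\Big(1-\frac st\Big)\,s\,\nabla^2U(s,X(s))\,\frac{J(s)}s\,ds .
$$
By (6), the finite number $m=\sup_{0<s\le t}|J(s)/s|$ satisfies $m\le1+m/3$. Therefore
$$
|J(t)|\le3t/2,\qquad|J(t)/t-I|\le1/2,\qquad|J(t)^{-1}|\le2/t .
$$
Thus $\eta\mapsto X(t,\eta)/t$ is the identity plus a contraction, and so is a bijection of $\mathbb R^n$. By the inverse function theorem, $(t,\eta)\mapsto(t,X)$ is a $C^1$ diffeomorphism of $(0,\infty)\times\mathbb R^n$. Hence (7) defines a $C^1$ function.

The $\eta_j$-derivative of the right side of (7) is
$$
\int_0^t\big(\dot X\cdot\partial_{\eta_j}\dot X+\ddot X\cdot\partial_{\eta_j}X\big)\,ds=\dot X(t)\cdot\partial_{\eta_j}X(t).
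$$
Since $J$ is invertible, $\nabla\Psi(t,X)=\dot X$. The $t$-derivative of (7) now reads $\partial_t\Psi+|\dot X|^2=\frac12|\dot X|^2-U$, which is (2). These formulas for $\nabla\Psi$ and $\partial_t\Psi$ also show that $\Psi\in C^2$.

Finally, integrate $\frac d{dt}(t\dot X-X)=-t\nabla U(t,X)$, and then differentiate in $\eta$:
$$
\begin{aligned}
t\nabla\Psi(t,X)-X&=-\int_0^ts\,\nabla U(s,X(s))\,ds,\\
\big(t\nabla^2\Psi(t,X)-I\big)J(t)&=-\int_0^ts\,\nabla^2U(s,X(s))J(s)\,ds .
\end{aligned}
$$
Both integrands are $O(s^{-\beta})$, so both integrals are $O(t^{1-\beta})$. Together with $|J^{-1}|\le2/t$, this gives (8). ∎

**This is the phase of [KM1].** In Section 3 of that paper, the trajectories leaving the origin at time $0$ are labelled by their momentum at infinity. Along them, the definition of the phase reads
$$
\Psi(t,X)=X\cdot\dot X-\int_0^t\big(\tfrac12|\dot X|^2+U+X\cdot\ddot X\big)\,ds .
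$$
Integrating the last term by parts gives (7). We have shown that exactly one such trajectory reaches $x$ at time $t$, so the two phases agree.

## 3. The approximate solution

Fix $T_0\ge\max\{3,T_1\}$ with $\operatorname{supp}V^{\rm sing}\subset\{|x|<c_0T_0/2\}$. In this section $t\ge T_0$ and $\ell=\log t\ge1$. For a kernel $k$, write $k_t(\xi)=t^{n/2}k(\sqrt t\,\xi)$.

**Lemma 2.** *Let $f$ be $W(t)$ or $F(W(t))$. Then $\|f\|_{H^1}\lesssim\ell$. If $k\in C_c^\infty(\mathbb R^n;\mathbb C)$ is even, then $g=k_t*f-(\int k)f$ satisfies*
$$
\|g\|_2+t^{-1/2}\|\nabla g\|_2\lesssim t^{-\gamma/2}\ell^2 .
$$

*Proof.* We have $f=G(a)$, where $G(z)$ is $ze^{-i\nu\ell|z|^{2/n}}$ or $F(z)e^{-i\nu\ell|z|^{2/n}}$. The map $G$ is $C^1$ on $\mathbb C=\mathbb R^2$. Its partial derivatives have the form
$$
e^{-i\nu\ell|z|^{2/n}}\big(P_0(z)+\ell P_1(z)\big),
$$
where each $P_j$ is either constant, or smooth away from $0$ and homogeneous of degree $2/n$ or $4/n$. On bounded sets, these functions and $|z|^{2/n}$ are Hölder continuous of order $\min\{1,2/n\}\ge\gamma-1$. Thus, for $|z|,|z'|\le\|a\|_\infty$,
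$$
|G'(z)|\lesssim\ell,\qquad|G'(z)-G'(z')|\lesssim\ell^2|z-z'|^{\gamma-1}.
$$
(When $\gamma=1$, the last factor is read as $1$.) Since $G(0)=0$ and $\nabla f=G'(a)\nabla a$, the $H^1$ bound follows.

Put $\delta_hf=f(\cdot+h)-f$. By Hölder's inequality,
$$
\|\delta_h\nabla f\|_2\lesssim\ell^2\Big(\|\delta_h\nabla a\|_2+\|\delta_ha\|_{2\gamma}^{\gamma-1}\|\nabla a\|_{2\gamma}\Big)\lesssim\ell^2|h|^{\gamma-1}. \tag{9}
$$
For the first term we used Plancherel's theorem. For the second we used $\|\delta_ha\|_{2\gamma}\le|h|\,\|\nabla a\|_{2\gamma}$ and $\nabla a\in H^{\gamma-1}\subset L^{2\gamma}$. This embedding holds because $n(\frac12-\frac1{2\gamma})=\frac n{2\gamma}(\gamma-1)\le\gamma-1$.

Since $k$ is even, $\int h\,k_t(h)\,dh=0$, and
$$
\nabla g=\int k_t(h)\,\delta_h\nabla f\,dh,\qquad g=\int\!\!\int_0^1k_t(h)\,h\cdot\delta_{\theta h}\nabla f\,d\theta\,dh .
$$
Now apply (9), noting that $\|k_t\|_1=\|k\|_1$ and that $|h|\lesssim t^{-1/2}$ on $\operatorname{supp}k_t$. ∎

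Choose an even function $\phi\in C_c^\infty(\{|\xi|<c_0/2\})$ with $\phi\ge0$ and $\int\phi=1$. Set
$$
A(t)=\phi_t*W(t),\qquad v=\mathcal MA .
$$

**Lemma 3.** *We have $v\in C([T_0,\infty);L^2)$ and $(i\partial_t-H)v=F(v)+R$, where*
$$
\|v(t)\|_\infty\le\|a\|_\infty t^{-n/2},\qquad\int_{T_0}^\infty t^b\|R(t)\|_2\,dt<\infty. \tag{10}
$$
*Moreover, for every admissible pair,*
$$
t^b(v-u_{\rm p})\in L^q([T_0,\infty);L^r). \tag{11}
$$

*Proof.* The function $W$ is $C^1$ with values in $L^2$, and $i\partial_tW=t^{-1}F(W)$. Hence $A\in C^1([T_0,\infty);H^2)$. Also $A(t,\xi)=0$ for $|\xi|<c_0/2$, and $|A|\le\|a\|_\infty$. This gives the continuity of $v$ and the first bound in (10).

By scaling, (5), and Lemma 2 with $k=\phi$,
$$
\|v(t)-u_{\rm p}(t)\|_r=t^{-2/q}\|A-W\|_r\lesssim t^{-1/q-\gamma/2}\ell^2 .
$$
This proves (11), since $b<\gamma/2$.

The function $v(t)$ is supported in $|x|\ge c_0t/2$, where $V=U+V^{\rm S}$. The product rule and (2) therefore give
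$$
(i\partial_t-H)\mathcal MA=\mathcal M\Big(i\partial_tA+\frac{\Delta A}{2t^2}+EA\Big), \tag{12}
$$
where, with coefficients evaluated at $x=t\xi$,
$$
EA=\frac it\Big(\nabla\Psi-\frac xt\Big)\cdot\nabla A+\frac i2\Big(\Delta\Psi-\frac nt\Big)A-V^{\rm S}A .
$$
By (8) and (V),
$$
\|EA\|_2\lesssim\big(t^{-1-\beta}+t^{-\rho_{\rm S}}\big)\|A\|_{H^1}. \tag{13}
$$

To justify (12) in the sense of (3), first replace $A$ by $A_m=\chi(\xi/m)A$. Then $\mathcal MA_m$ is $C^1$ in $L^2$, continuous in $H^2$, and vanishes near $\operatorname{supp}V^{\rm sing}$. By the definition of the form sum it lies in $D(H)$, and $H$ acts on it as $-\frac12\Delta+V^{\rm L}+V^{\rm S}$. So (12) holds strongly for $A_m$, which implies (3). As $m\to\infty$, we have $A_m\to A$ in $C^1(I;H^2)$ on compact intervals $I$. Since $\mathcal M$ is unitary and (13) also applies to $A_m-A$, identity (3) passes to the limit.

Next, $\partial_t\phi_t=\frac1{2t}(\operatorname{div}(\xi\phi))_t$ and $\Delta\phi_t=t(\Delta\phi)_t$. Therefore
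$$
i\partial_tA+\frac{\Delta A}{2t^2}=\frac1t\big(k_t*W+\phi_t*F(W)\big),\qquad k=\tfrac12\operatorname{div}(\nabla\phi+i\xi\phi).
$$
The kernel $k$ is even and has integral zero. Since $F(v)=t^{-1}\mathcal MF(A)$, we obtain
$$
\mathcal M^{-1}R=\frac1t\Big\{k_t*W+\big[\phi_t*F(W)-F(W)\big]+\big[F(W)-F(A)\big]\Big\}+EA .
$$
By Lemma 2, each of the three terms in braces is $O(t^{-\gamma/2}\ell^2)$ in $L^2$. For the third term we use $|F(W)-F(A)|\lesssim|W-A|$, which holds because $|W|,|A|\le\|a\|_\infty$. With (13) and $\|A\|_{H^1}\le\|W\|_{H^1}\lesssim\ell$, this gives
$$
\|R(t)\|_2\lesssim\big(t^{-1-\gamma/2}+t^{-1-\beta}+t^{-\rho_{\rm S}}\big)\ell^2 .
$$
Since $b<\min\{\gamma/2,\beta,\rho_{\rm S}-1\}$, the second bound in (10) follows. ∎

The Fresnel kernel $\phi=c\,e^{-i|\xi|^2/2}$ implicit in [KM1] makes $k$ vanish identically. The simplification comes from the fact that an even $k$ with $\int k=0$ is enough.

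## 4. Proof of the theorem

We use the mean value inequality
$$
|F(z_1)-F(z_2)|\le p|\nu|\max\{|z_1|,|z_2|\}^{2/n}|z_1-z_2|. \tag{14}
$$

### Step 1. The Cauchy problem

*For every $t_0\in\mathbb R$ and $u_0\in L^2$, equation* (1) *has a global solution with $u(t_0)=u_0$. It is unique on every interval containing $t_0$.*

Let $I\ni t_0$ be a bounded interval, and let $\|\cdot\|_I$ be the norm of $L^{2p}(I\times\mathbb R^n)$. By (14) and Hölder's inequality,
$$
\|F(u_1)-F(u_2)\|_{L^1(I;L^2)}\lesssim|I|^{1/2}\big(\|u_1\|_I+\|u_2\|_I\big)^{2/n}\|u_1-u_2\|_I .
$$
By (S) and Minkowski's inequality, the map
$$
u\mapsto e^{-i(t-t_0)H}u_0-i\int_{t_0}^te^{-i(t-s)H}F(u(s))\,ds
$$
is therefore a contraction on a ball $\|u\|_I\le C\|u_0\|_2$, provided $|I|$ is small in terms of $\|u_0\|_2$. Its fixed point lies in $C(I;L^2)$. The same estimate on short intervals gives uniqueness.

By (3), $e^{itH}u(t)$ is absolutely continuous in $L^2$, and
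$$
\frac d{dt}\|u\|_2^2=2\operatorname{Im}\int F(u)\bar u\,dx=0
$$
for almost every $t$. So the local construction can be iterated with a fixed time step.

### Step 2. A contraction at infinity

Fix $\lambda$ with $\max\{\mu,n/4\}<\lambda<b$. For $\sigma\in(\lambda,b]$ and $T\ge T_0$, let $Y_\sigma$ be the Banach space of $L^2$-valued functions on $[T,\infty)$ with norm
$$
\|N\|_{Y_\sigma}=\int_T^\infty t^\sigma\|N(t)\|_2\,dt .
$$
For $N\in Y_\sigma$ put
$$
\Gamma N(t)=i\int_t^\infty e^{-i(t-s)H}N(s)\,ds,\qquad\Phi(N)=F(v+\Gamma N)-F(v)-R .
$$
By (3), $\Gamma N$ is the only solution of $(i\partial_t-H)w=N$ that tends to $0$ in $L^2$ as $t\to\infty$.

*Claim. For each $\sigma\in(\lambda,b]$ and all large $T$, the map $\Phi$ has exactly one fixed point in the closed unit ball of $Y_\sigma$.*

Since $t\le s$ in the integral defining $\Gamma N$, Minkowski's inequality and (S) give
$$
\|t^\sigma\Gamma N\|_{L^q([T,\infty);L^r)}\lesssim\|N\|_{Y_\sigma} \tag{15}
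$$
for every admissible pair. By unitarity and Fubini's theorem,
$$
\|t^{-1}\Gamma N\|_{Y_\sigma}\le\int_T^\infty\|N(s)\|_2\int_T^st^{\sigma-1}\,dt\,ds\le\sigma^{-1}\|N\|_{Y_\sigma}. \tag{16}
$$
By Cauchy–Schwarz in $t$ and Hölder's inequality on $[T,\infty)\times\mathbb R^n$,
$$
\big\||w|^{2/n}\tilde w\big\|_{Y_\sigma}\le\varepsilon_T\,\|t^\sigma w\|_{L^{2p}_{t,x}}^{2/n}\,\|t^\sigma\tilde w\|_{L^{2p}_{t,x}},\qquad\varepsilon_T=\|t^{-2\sigma/n}\|_{L^2(T,\infty)}. \tag{17}
$$
Here $\varepsilon_T\to0$ as $T\to\infty$, because $\sigma>n/4$.

By (10), $p|\nu||v|^{2/n}\le\mu/t$. Since $\lambda>\mu$, inequality (14) yields
$$
|F(v+w_1)-F(v+w_2)|\le\Big(\frac\lambda t+C(|w_1|+|w_2|)^{2/n}\Big)|w_1-w_2|. \tag{18}
$$
Combining (15)–(18), we get, for $N_1,N_2$ in the unit ball,
$$
\|\Phi(N_1)-\Phi(N_2)\|_{Y_\sigma}\le\big(\lambda/\sigma+C\varepsilon_T\big)\|N_1-N_2\|_{Y_\sigma}.
$$
We have $\lambda/\sigma<1$, and $\|\Phi(0)\|_{Y_\sigma}=\|R\|_{Y_\sigma}\to0$ as $T\to\infty$ by (10). So for large $T$, $\Phi$ is a contraction of the unit ball into itself. This proves the claim.

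### Step 3. Existence

Take $\sigma=b$, let $N$ be the fixed point, and put $u=v+\Gamma N$. Then $u$ is continuous in $L^2$. It lies in $L^{2p}_{\rm loc}([T,\infty);L^{2p})$ by (10) and (15), and
$$
(i\partial_t-H)u=F(v)+R+N=F(u)\quad\text{on }[T,\infty).
$$
Step 1 extends $u$ to $\mathbb R$. By (11) and (15), $t^b(u-u_{\rm p})\in L^q([T,\infty);L^r)$ for every admissible pair, including $(\infty,2)$. This implies (4).

### Step 4. Uniqueness

Let $u$ be any solution satisfying (4), and put $w=u-v$ and $N=F(u)-F(v)-R$. By (11),
$$
\|w(t)\|_2+\|w\|_{L^{2p}([t,\infty)\times\mathbb R^n)}\lesssim t^{-b}.
$$
Hence (18) and Cauchy–Schwarz give, for large $t$,
$$
\int_t^{2t}\|F(u)-F(v)\|_2\,ds\lesssim t^{-b}+t^{1/2-pb}\lesssim t^{-b},
$$
where the last step uses $b>n/4$.

Fix $\sigma\in(\lambda,b)$. Summing over dyadic intervals and using (10), we find $\|N\|_{Y_\sigma}\le1$ for all large $T$. Since $(i\partial_t-H)w=N$ and $\|w(t)\|_2\to0$, we have $w=\Gamma N$. Thus $N=\Phi(N)$.

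By the claim, any two solutions satisfying (4) coincide for large $t$. By Step 1 they coincide on $\mathbb R$. ∎

## 5. The Dollard phase

The same proof gives the second theorem of [KM1].

**Corollary.** *If in addition $b<2\rho_{\rm L}-1$, the theorem holds with $\Psi$ replaced by*
$$
\Psi_{\rm D}(t,x)=\frac{|x|^2}{2t}-Q\Big(t,\frac xt\Big),\qquad Q(t,\xi)=\int_0^tV^{\rm L}(s\xi)\,ds .
$$

This is the Dollard phase defined in [KM1], because $Q+\xi\cdot\nabla_\xi Q=tV^{\rm L}(t\xi)$.

*Proof.* Choose $\beta$ with $(1+b)/2<\beta<\min\{\rho_{\rm L},1\}$. For $|\xi|\ge c_0/2$ and $j=1,2$, assumption (V) gives $|\nabla_\xi^jQ|\lesssim t^{1-\beta}$. So in the region $|x|\ge c_0t/2$, the phase $\Psi_{\rm D}$ satisfies (8), and
$$
\partial_t\Psi_{\rm D}+\tfrac12|\nabla\Psi_{\rm D}|^2+V^{\rm L}=\frac{|\nabla_\xi Q(t,x/t)|^2}{2t^2}=O(t^{-2\beta}).
$$
Lemma 3 uses (2) and (8) only in this region. The error $R$ therefore acquires one more term, of size $O(t^{-2\beta})$ in $L^2$. Since $2\beta>1+b$, (10) still holds, and Section 4 applies unchanged. ∎
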